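\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{prob}{Problem}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\title[Smooth and Ultradifferentiable Equivalence]{Smooth Equivalence to an Analytic Map Implies Ultradifferentiable Equivalence}
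\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a real-analytic map germ with arbitrary singularities, and let $g$ be a germ in a non-quasianalytic Denjoy-Carleman class $\cC_M$ of moderate growth. We prove that if $g=f\circ\Phi$ for some $C^\infty$ diffeomorphism $\Phi$, then $\Phi$ can be chosen in the class $\cC_{M^s}$, where $s$ depends only on $f$. No flatness is assumed. The same holds on compact manifolds, where such diffeomorphisms are dense among the smooth ones taking $f$ to $g$. We also determine the classes for which one can take $s=1$ for every $f$. Such classes exist, and they are exactly those in which Malgrange's division theorem holds without loss of regularity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cR$ be the group of germs of $C^\infty$ diffeomorphisms of $(\R^n,0)$. Two map germs $f$ and $g$ are \emph{right equivalent} when $g\in f\circ\cR$. Determinacy theorems give conditions on a perturbation $u$ under which $f+u$ is right equivalent to $f$. For instance, a real-analytic function germ with an isolated real critical point absorbs every flat perturbation \cite{Wall}. When $u$ is more regular than $C^\infty$, one wants to know how regular the change of coordinates can be made.

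Consider first the Gevrey scale. For $\alpha>0$, let $\cC_\alpha$ be the ring of germs whose derivatives of order $j$ are bounded by $C^{j+1}j!^{1+\alpha}$, let $\fm_\alpha^\infty$ be its ideal of flat germs, and let $\cR_\alpha$ be the corresponding subgroup of $\cR$. For an analytic function germ $f$ with an isolated real critical point, Thilliez \cite{T1} proved that
\begin{equation}\label{old}
f+\fm_\alpha^\infty\subset f\circ\cR_{s\alpha},
\end{equation}
where $s$ measures how closely the complex critical set approaches $\R^n$. For $f=(x_1^2+x_2^4)^2$, the least possible value is $s=2$. In \cite{T3}, he allowed non-isolated singularities. There, the perturbations lie in a given primitive ideal and are flat on a closed set $Y$, and the complex zeros of some element of a Fitting ideal must be separated from $Y$.

These theorems single out families of perturbations to which a homotopy argument applies. They leave two basic questions open. Can a Gevrey perturbation be removable by a smooth diffeomorphism, but by no Gevrey one? And does a loss of regularity occur in every non-quasianalytic class? We show that the answer to both questions is negative.

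Our main result, theorem \ref{main}, implies that for \emph{every} real-analytic map germ $f:(\R^n,0)\to\R^p$ there is a number $s\geq1$ such that
\begin{equation}\label{new}
(f\circ\cR)\cap(\cC_\alpha)^p\subset f\circ\cR_{s\alpha}\quad\text{for all }\alpha>0.
\end{equation}
In words, a Gevrey map that is analytic in some smooth chart is analytic in some Gevrey chart. Nothing is assumed about the real or complex singularities of $f$. The perturbation need not be flat anywhere, and it may move the critical set. Hence every $C^\infty$ theorem of right determinacy for analytic germs has a Gevrey counterpart. The result holds for all non-quasianalytic Denjoy-Carleman classes of moderate growth, for contact equivalence, and globally on compact manifolds. When $g$ is analytic, the corresponding local statement follows from Artin's approximation theorem \cite{Artin}; the global problem for two analytic functions with normal crossings is treated by Fichou and Shiota \cite{FS}.

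Theorem \ref{noloss} deals with the second question. The loss disappears for all $f$ if and only if the weight satisfies an explicit growth condition, which some non-quasianalytic weights do satisfy. An example is the class defined by the bounds
\begin{equation*}
\vert D^Ju\vert\leq C^{j+1}j!\,\big(\log j\,(\log\log j)^2\big)^j\qquad(j\text{ large}).
\end{equation*}
It has partitions of unity, and yet its elements can be divided by analytic matrices, or brought to an analytic normal form, inside the class whenever this can be done smoothly.

The proofs rest on an ultradifferentiable form of Malgrange's division theorem \cite{Malgrange}, which is theorem \ref{divis} below. Division with a loss of regularity has a long history: see \cite{CC} for the approach by desingularization, \cite{T2} for the sharp exponent for one divisor in two variables, and \cite{BM3} for quasianalytic matrices. The growth condition comes from recent work of Belotto da Silva and Kiro \cite{BK} on quasianalytic classes. They prove that it gives division without loss by one function of two variables, and they construct particular weights for which such division fails. We borrow their idea of propagating smallness along the complex zero set between two scales. Here it is carried out on a desingularization, in any dimension and codimension, and combined with $L^2$ estimates.

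The passage from division to equivalence is the main point of the paper. The homotopy method is not available, because no path of ultradifferentiable germs is known to join $f$ to $g$ within the smooth orbit. Instead, we start from the given smooth diffeomorphism and correct it by symmetries of $f$, so that it becomes ultradifferentiable modulo smaller and smaller analytic ideals. The induction on ideals, and the use of Tougeron's implicit function theorem \cite{Tougeron}, are in the spirit of \cite{Artin}. The method does not give the least exponent for an individual germ. Where \cite{T1,T3} apply, their exponents remain the more precise information.

\section{Preliminaries and a Division Theorem}

\subsection{Notation}\label{nota}
Throughout, $K$ is a compact connected semianalytic subset of $\R^n$. In the applications it is a point or an analytic submanifold. We write $\cO$ and $\cE$ for the rings of real-analytic and $C^\infty$ germs along $K$. If $\fa$ is an ideal of $\cO$, then $V(\fa)$ is its zero set in $K$. The ideal generated by the components of $\varphi\in\cO^h$ is $\langle\varphi\rangle$. The $k$-th symbolic power of a prime $P$ is $P^{(k)}=P^k\cO_P\cap\cO$. The length of a multi-index $J$ is $j$. In estimates, the positive constants $b,c,C$ may change from line to line.

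We use the following classical facts.
\begin{enumerate}
\item[(A1)] The ring $\cO$ is a regular Noetherian domain of dimension $n$, and its maximal ideals are the ideals $\fm_a$ of the points of $K$ \cite{Frisch}.
\item[(A2)] Let $P$ be a prime of height $h$. After a permutation of the coordinates, there are $\varphi_1,\ldots,\varphi_h\in P$ generating $P\cO_P$, and $\Delta\in\cO\setminus P$, such that the matrix $(\partial\varphi_i/\partial x_j)_{i,j\leq h}$ is congruent to $\Delta\cdot\mathrm{Id}$ modulo $P$. This is the Jacobian criterion \cite[\S30]{Matsumura}, followed by multiplication by an adjugate matrix.
\item[(A3)] The ring $\cE$ is flat over $\cO$. At a point this is Malgrange's theorem \cite{Malgrange}, and the general case follows by Cartan's theorem A and a partition of unity. In particular $\fa\cE\cap\fb\cE=(\fa\cap\fb)\cE$, and $du\in\fa\cE$ implies $u\in(\fa:d)\cE$ for $d\in\cO$.
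\end{enumerate}
We also use Hadamard's lemma freely: if $H$ is smooth and $w\equiv w'$ modulo $\fa\cE$, then $H(x,w)\equiv H(x,w')$ modulo $\fa\cE$.

\subsection{Weights and holomorphic approximation}\label{weights}
A \emph{weight} is an increasing, logarithmically convex sequence $M=(M_j)_{j\geq0}$ with $M_0=1$, such that
\begin{equation*}
M_{j+k}\leq A^{j+k}M_jM_k\ \text{ for some }A\geq e,\qquad\text{and}\qquad\sum_{j\geq0}\frac{M_j}{(j+1)M_{j+1}}<\infty.
\end{equation*}
These are the tame non-quasianalytic sequences of \cite{T3}. If $M$ is a weight, so is $M^s=(M_j^s)_{j\geq0}$ for $s\geq1$. A function is of class $\cC_M$ if, locally, $\vert D^Ju\vert\leq C^{j+1}j!M_j$ for all $J$. We also write $\cC_M$ for the ring of germs of such functions along $K$. The class is stable under derivation, composition and the inverse function theorem \cite{Dynkin,BM2}, and it has partitions of unity. Hence a germ belongs to $\cC_M+\fa\cE$ as soon as it does so near each point of $V(\fa)$.

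Put $m_k=M_k^{1/k}$. This sequence increases to infinity, and $m_{2k}\leq Am_k$. Therefore
\begin{equation}\label{doubling}
m_k\leq A\,(k/j)^{\log_2A}\,m_j\quad\text{for }k\geq j\geq1,
\end{equation}
so that $m_k$ grows at most like a power of $k$. For $0<\theta<1$, consider the condition
\begin{equation}\tag{$G_\theta$}
\sup_{k\geq1}\ \frac{m_{\lceil k\exp(m_k^\theta)\rceil}}{m_k}<\infty.
\end{equation}
It becomes stronger as $\theta$ increases. It is the scale-growth condition of \cite{BK}, written here in terms of $m_k$. Given $s\geq1$ and $\theta$, we put
\begin{equation*}
M[s,\theta]=M\ \text{ if $M$ satisfies $(G_\theta)$},\qquad M[s,\theta]=M^s\ \text{ otherwise}.
\end{equation*}

Let $\D=\{1,2,4,8,\ldots\}$. For a real point $a$, let $T_a(r,\varepsilon)$ be the convex tube $\{z\in\C^n:\vert\re z-a\vert<r,\ \vert\im z\vert<\varepsilon\}$. The next lemma is a variant of Dynkin's description of the class \cite{Dynkin}.

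\begin{lem}\label{approx}
\textup{(i)} If $u$ is of class $\cC_M$ with compact support in $\R^n$, then $u=\sum_{k\in\D}v_k$, where $v_k$ is entire and $\vert v_k(z)\vert\leq Ce^{-k}$ for $\vert\im z\vert<c/m_k$.

\textup{(ii)} If, for $k\geq1$, the function $v_k$ is holomorphic and bounded by $Ce^{-bk}$ on $T_a(r,c/m_k)$, then $\sum v_k$ converges with all its derivatives near $a$ in $\R^n$, and the sum is of class $\cC_M$.
\end{lem}

\begin{proof}
(i) We have $\vert\widehat u(\xi)\vert\leq C(C_0km_k/\vert\xi\vert)^k$ for all $k\geq1$. Put $\lambda_k=e^3C_0km_k$. Let $v_k$ be the part of the Fourier inversion integral over $\lambda_k<\vert\xi\vert\leq\lambda_{2k}$, the central ball being included in $v_1$. On this shell, $\vert\widehat u\vert\leq Ce^{-3k}$, and $\vert e^{iz\cdot\xi}\vert\leq e^k$ if $\vert\im z\vert<c/m_k$ with $c$ small. The volume of the shell is at most $Ce^k$.

(ii) By Cauchy's inequalities, $\vert D^Jv_k\vert\leq C^{j+1}j!\,m_k^je^{-bk}$ near $a$. If $k\leq j$, then $m_k^j\leq M_j$. If $k>j$, then \eqref{doubling} gives $m_k^j\leq C^jM_je^{bk/2}$. It remains to sum over $k$.
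\end{proof}

\subsection{Estimates in thin tubes}\label{tubes}
In this subsection we fix $\varphi\in\cO^h$, with $1\leq h\leq n$, and a nonzero $h\times h$ minor $\delta$ of its Jacobian matrix. Both extend holomorphically to a neighborhood $\Omega$ of $K$ in $\C^n$. Put
\begin{equation*}
Y=\{z\in\Omega:\varphi(z)=0,\ \delta(z)\neq0\}.
\end{equation*}
The closure of $Y$ is an analytic set of pure codimension $h$, or is empty.

\begin{lem}\label{L2}
Let $a\in K$ with $\varphi(a)=0$, and let $r>0$ be small. Write $T=T_a$. There is a constant $C$ such that the following holds for $0<\varepsilon\leq r$.

\textup{(i)} For each bounded holomorphic function $F$ on $T(r,\varepsilon)$, there is a holomorphic function $R$ on $T(r,\varepsilon)$, equal to $\delta F$ on $Y$, with
\begin{equation*}
\sup_{T(r/2,\varepsilon/2)}\vert R\vert\leq C\varepsilon^{-n}\sup_{Y\cap T(r,\varepsilon)}\vert F\vert.
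\end{equation*}

\textup{(ii)} If a bounded holomorphic function $G$ on $T(r,\varepsilon)$ vanishes on $Y$, then $\delta^3G=\sum\varphi_iG_i$ on $T(r/4,\varepsilon/4)$, with $G_i$ holomorphic and $\vert G_i\vert\leq C\varepsilon^{-n-1}\sup\vert G\vert$.
\end{lem}

\begin{proof}
Choose $r$ so that $\vert\varphi\vert\leq1/e$ on $T(r,r)$. We use two theorems on a bounded pseudoconvex domain $W$ where $\vert\varphi\vert\leq1/e$. The first is the Ohsawa-Takegoshi-Manivel theorem \cite{Demailly}. If $\varphi$ is a submersion along its zero set $W_0$, then a holomorphic function $F_0$ on $W_0$ has a holomorphic extension $R$ with
\begin{equation*}
\int_W\vert R\vert^2\leq C_h\int_{W_0}\vert F_0\vert^2\,\vert d\varphi_1\wedge\cdots\wedge d\varphi_h\vert^{-2},
\end{equation*}
provided the right side is finite. The second is Skoda's theorem \cite{Skoda}. If $F_1$ is holomorphic and $I=\int_W\vert F_1\vert^2\vert\varphi\vert^{-2h-1}$ is finite, then $F_1=\sum\varphi_iG_i$, with $G_i$ holomorphic and $\int_W\vert G_i\vert^2\leq C_hI$. (For $h=1$, take $F_1/\varphi$.)

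For (i), apply the first theorem to $F_0=\delta F$ on $W=T(r,\varepsilon)\setminus\{\delta=0\}$. We have $\vert\delta\vert\leq\vert d\varphi_1\wedge\cdots\wedge d\varphi_h\vert$, and $Y$ has finite volume near $a$. The function $R$ is square integrable, so it extends across $\{\delta=0\}$. The mean value inequality gives the bound.

For (ii), we claim that
\begin{equation}\label{pointwise}
\vert\delta^2G\vert\leq C\varepsilon^{-1}\vert\varphi\vert\sup\vert G\vert\quad\text{on }T(r/2,\varepsilon/2).
\end{equation}
This is clear where $\vert\varphi\vert\geq c\varepsilon\vert\delta\vert^2$. At any other point $z$, if $c$ is small enough, Newton's method gives $z'\in Y$ with $\vert z-z'\vert\leq C\vert\varphi(z)\vert/\vert\delta(z)\vert\leq\varepsilon/4$. Then \eqref{pointwise} follows from $G(z')=0$ and Cauchy's inequality.

Consequently, on $W=T(r/2,\varepsilon/2)$,
\begin{equation*}
\int_W\vert\delta^3G\vert^2\vert\varphi\vert^{-2h-1}\leq C\varepsilon^{-2}\sup\vert G\vert^2\int_{T(r,r)}\vert\delta\vert^2\vert\varphi\vert^{1-2h}.
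\end{equation*}
The last integral is finite. Indeed, complete $\varphi$ by the $n-h$ coordinates not involved in $\delta$. The resulting map has real Jacobian $\vert\delta\vert^2$, its fibers in $T(r,r)$ have a bounded number of isolated points \cite{BM1}, and $\vert w\vert^{1-2h}$ is locally integrable on $\C^h$. We conclude by Skoda's theorem and the mean value inequality.
\end{proof}

The next lemma is where the real and complex geometry interact.

\begin{lem}\label{small}
There is $\theta\in(0,1)$, depending only on $K,\varphi,\delta$, with the following property. Let $u\in\cC_M\cap\langle\varphi\rangle\cE$. Apply lemma \ref{approx}\textup{(i)} to a compactly supported representative of $u$, and put $u_l=\sum_{k\leq l}v_k$. Then there are $r,b,c,C>0$ such that, for $a\in K$, $l\in\D$ and $0<\varepsilon\leq c/m_l$,
\begin{equation}\label{smallY}
\vert u_l\vert\leq C\exp\big(-b\,l\,e^{-C\varepsilon^{1-\theta}m_l}\big)\quad\text{on }Y\cap T_a(r,\varepsilon).
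\end{equation}
\end{lem}

\begin{proof}
By desingularization \cite{AHV}, after shrinking $\Omega$, there are a complex manifold $X$ and a proper holomorphic map $\pi:X\to\Omega$ whose image is the closure of $Y$. We work over a compact neighborhood of $K$, with a Hermitian metric and finitely many charts on $X$. Put $\rho=\vert\im\pi\vert$. Apply \L ojasiewicz's gradient inequality to the real-analytic function $\rho^2$, and follow its descending gradient trajectories \cite{Loj}. We obtain $\theta\in(0,1)$ such that, for small $\varepsilon$, each point $w$ with $\rho(w)\leq\varepsilon$ is joined to a point $w_0$ with $\rho(w_0)=0$ by a path of length at most $C\varepsilon^{1-\theta}$, along which $\rho\leq\varepsilon$.

It suffices to treat large $l$. Let $\pi(w)\in Y\cap T_a(r,\varepsilon)$. If $r$ is small, then $\pi(w_0)$ lies in a real neighborhood of $K$ on which $u$ is a smooth combination of the $\varphi_i$. Put $\eta_k=c_1/m_k$. If $c$ and $c_1$ are small, then $\vert v_k\circ\pi\vert\leq Ce^{-k}$ on the coordinate polydisc of radius $\eta_k$ about $w_0$, for every $k\in\D$. Moreover, $u_l\circ\pi$ is bounded by a constant $C_1$ on the polydisc of radius $\eta_l$ about each point of the path.

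Since $\varphi\circ\pi=0$, the Taylor series of $u$ at $\pi(w_0)$, composed with $\pi$, is zero. Thus the Taylor series of the functions $v_k\circ\pi$ at $w_0$ sum to zero, coefficient by coefficient. For $j\leq l/\log A$, the coefficients of order $j$ of $u_l\circ\pi$ are therefore bounded by
\begin{equation*}
C\sum_{i\geq1}e^{-2^il}A^{ij}\eta_l^{-j}\leq C\sum_{i\geq1}e^{-2^{i-1}l}\eta_l^{-j}\leq Ce^{-l}\eta_l^{-j}.
\end{equation*}
The other coefficients are bounded by $C_1\eta_l^{-j}$. Hence $\vert u_l\circ\pi\vert\leq Ce^{-bl}$ on the polydisc of radius $\eta_l/4$ about $w_0$.

Now cover the path by a chain of at most $C(1+\varepsilon^{1-\theta}m_l)$ balls, of radius a small fixed multiple of $\eta_l$, each containing the center of the next. By Hadamard's three-ball inequality, a bound $C_1t$ on one ball, with $t\leq1$, gives a bound $C_1t^\lambda$ on the next one, where $\lambda\in(0,1)$ is fixed. This yields \eqref{smallY}.
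\end{proof}

\begin{lem}\label{generic}
Let $\theta$ be as in lemma \ref{small} and put $s=1/(1-\theta)$. Let $M$ be a weight, and let $M'$ be $M^s$, or else $M$ if $(G_\theta)$ holds. If $u\in\cC_M\cap\langle\varphi\rangle\cE$, then $\delta^4u\in\langle\varphi\rangle\cC_{M'}$.
\end{lem}

\begin{proof}
By a partition of unity, it is enough to work near a point $a\in K$ where $\varphi(a)=0$. Let $k\in\D$, and put $\varepsilon_k=c'/m'_k$, where $m'_k=(M'_k)^{1/k}$ and $c'$ is small. If $M'=M^s$, put $l(k)=k$. If $M'=M$, let $l(k)$ be the least element of $\D$ not smaller than $k\exp(m_k^\theta)$. In both cases $m_{l(2k)}\leq Cm'_k$.

In the first case, $\varepsilon_k^{1-\theta}m_{l(k)}$ is constant. In the second, the quantity $C\varepsilon_k^{1-\theta}m_{l(k)}$ appearing in \eqref{smallY} is at most $m_k^\theta$ when $c'$ is small. So in both cases the functions $U_k=u_{l(k)}$ satisfy
\begin{equation*}
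\vert U_k\vert\leq Ce^{-bk}\ \text{ on }Y\cap T_a(r,\varepsilon_k),\qquad\vert U_{2k}-U_k\vert\leq Ce^{-k}\ \text{ on }T_a(r,\varepsilon_k).
\end{equation*}
Powers of $1/\varepsilon_k$ grow polynomially in $k$, so they can be absorbed by decreasing $b$. Lemma \ref{L2}(i) gives functions $R_k$, equal to $\delta U_k$ on $Y$ and bounded by $Ce^{-bk}$ on $T_a(r/2,\varepsilon_k/2)$. Put
\begin{equation*}
G_1=\delta U_1-R_1,\qquad G_{2k}=\delta(U_{2k}-U_k)-R_{2k}+R_k.
\end{equation*}
Then $G_k$ vanishes on $Y$ and is bounded by $Ce^{-bk}$ on $T_a(r/2,\varepsilon_k/2)$. Moreover $\sum G_k=\delta u$ near $a$ in $\R^n$. By lemma \ref{L2}(ii), $\delta^3G_k=\sum_i\varphi_iG_{k,i}$ with $\vert G_{k,i}\vert\leq Ce^{-bk}$ on $T_a(r/8,\varepsilon_k/8)$. By lemma \ref{approx}(ii), each sum $\sum_kG_{k,i}$ is of class $\cC_{M'}$. We conclude by taking real parts.
\end{proof}

\subsection{The division theorem}
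The factor $\delta^4$ is removed by a descending induction on $\Tor$ modules, of the kind used in \cite{Tougeron} to prove the flatness of $\cE$.

\begin{lem}\label{tor}
Let $\cF$ be a flat $\cO$-module and $\cA$ a submodule. Assume that $\delta^4(\cA\cap\langle\varphi\rangle\cF)\subset\langle\varphi\rangle\cA$ for all pairs $\varphi,\delta$ as in subsection \ref{tubes}. Then $\cF/\cA$ is flat. In particular, $\cA^p\cap\cN\cF=\cN\cA$ for every submodule $\cN$ of $\cO^p$.
\end{lem}

\begin{proof}
Put $E=\cF/\cA$. We prove that $\Tor_i(Q,E)=0$ for all finitely generated $Q$ and all $i\geq1$. This holds for $i>n$ by (A1). Assume it for $i+1$. Using a prime filtration, we need only treat $Q=\cO/P$ with $P$ a nonzero prime. For $d\notin P$, the exact sequence
\begin{equation*}
0\to\cO/P\xrightarrow{\,d\,}\cO/P\to\cO/(P+\langle d\rangle)\to0
\end{equation*}
shows that $d$ acts injectively on $\Tor_i(\cO/P,E)$. So it suffices to show that the localization of this module at $P$ vanishes. With $\varphi_1,\ldots,\varphi_h$ as in (A2), this localization is the Koszul homology $H_i(\varphi;E_P)$. It vanishes if each $\varphi_j$ acts injectively on $E_P/\fa E_P$, where $\fa=\langle\varphi_1,\ldots,\varphi_{j-1}\rangle$.

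After clearing denominators, an element of the kernel is represented by $w\in\cF$ such that $\varphi_jw-u\in\fa\cF$ for some $u\in\cA$. The map $(\varphi_1,\ldots,\varphi_j)$ has a maximal Jacobian minor $\delta\notin P$. By assumption, $\delta^4u-\varphi_ju'\in\fa\cA$ for some $u'\in\cA$. Hence $\varphi_j(\delta^4w-u')\in\fa\cF$. As $\varphi$ is a regular sequence in $\cO_P$ and $\cF$ is flat, we get $\delta^4w-u'\in\fa\cF_P$. So the class of $w$ in $E_P/\fa E_P$ is zero.

Finally, the vanishing of $\Tor_1(\cO^p/\cN,E)$ implies that $\cA^p/\cN\cA\to\cF^p/\cN\cF$ is injective.
\end{proof}

\begin{thm}\label{divis}
Let $\cN$ be a submodule of $\cO^p$. There are $s\geq1$ and $\theta\in(0,1)$ such that, for every weight $M$,
\begin{equation*}
(\cC_M)^p\cap\cN\cE\subset\cN\,\cC_{M[s,\theta]}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\cF$ be the module of sequences $(w_\nu)_{\nu\geq2}$ of elements of $\cE$. It is flat, being a product of flat modules over a Noetherian ring. Since $\cN$ is finitely generated, a sequence belongs to $\cN\cF$ as soon as all its terms belong to $\cN\cE$.

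Suppose that no $s$ gives the inclusion with $\cC_{M^s}$ on the right for all $M$. Then there are weights $M(\nu)$ and elements $u_\nu\in(\cC_{M(\nu)})^p\cap\cN\cE$ that do not belong to $\cN\cC_{M(\nu)^\nu}$. Let $\cA$ consist of the sequences for which there is $t\geq1$ with $w_\nu\in\cC_{M(\nu)^t}$ for all $\nu$. The exponent in lemma \ref{generic} does not depend on the weight, so lemma \ref{tor} applies. It gives $(u_\nu)\in\cN\cA$, a contradiction.

Suppose next that no $\theta$ gives the inclusion without loss. Then there are weights $M(\nu)$ satisfying $(G_{1-1/\nu})$, and elements $u_\nu\in(\cC_{M(\nu)})^p\cap\cN\cE$ outside $\cN\cC_{M(\nu)}$. Let $\cA$ consist of the sequences with $w_\nu\in\cC_{M(\nu)}$ for all large $\nu$. Lemmas \ref{generic} and \ref{tor} again give a contradiction.
\end{proof}

\section{A Theorem of Equivalence}

\subsection{The main result}
Fix $f\in\cO^p$ and a point $a\in K$. A \emph{symmetry} of $f$ is a $C^\infty$ diffeomorphism $\gamma$, from a neighborhood of $K$ onto an open subset of $\R^n$, such that $f\circ\gamma=f$ near $K$ and $\gamma-\id$ vanishes to second order at $a$. We say that a set of symmetries \emph{accumulates at the identity} if it contains elements $\gamma$ for which $\gamma-\id$ and its derivatives, up to any prescribed order, are arbitrarily small on $K$.

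\begin{thm}\label{main}
There are $s\geq1$ and $\theta\in(0,1)$, depending only on $f$, $K$ and $a$, with the following property. Let $M$ be a weight. Let $\Psi$ be a $C^\infty$ diffeomorphism from a neighborhood of $K$ onto an open subset of $\R^n$, such that $g=f\circ\Psi^{-1}$ is of class $\cC_M$. Then the symmetries $\gamma$ of $f$ for which $\Psi\circ\gamma$ is of class $\cC_{M[s,\theta]}$ near $K$ accumulate at the identity.
\end{thm}

For each such $\gamma$ we have $g\circ(\Psi\circ\gamma)=f$, so that $\Psi\circ\gamma$ is an ultradifferentiable equivalence.

Until the end of the proof, $\cA$ stands for $\cC_M$. Each application of theorem \ref{divis} replaces $M$ by $M[s,\theta]$, for the pair $(s,\theta)$ attached to the ideal at hand. We do not record these changes. This is legitimate because the ideals involved, and the number of applications, will never depend on $M$, $g$ or $\Psi$. At the end, one takes the product of the exponents $s$ and the largest of the numbers $\theta$. Membership of a vector or a matrix in a ring is understood entry by entry.

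With this convention, for ideals $\fa,\fb$ of $\cO$, for $d\in\cO$ and $w\in\cE$, we have
\begin{gather}
dw\in\cA+\fa\cE\ \Longrightarrow\ w\in\cA+(\fa:d)\cE,\label{colon}\\
(\cA+\fa\cE)\cap(\cA+\fb\cE)\subset\cA+(\fa\cap\fb)\cE.\label{inter}
\end{gather}
Indeed, let $dw-u\in\fa\cE$ with $u\in\cA$. Theorem \ref{divis} gives $u-du'\in\fa\cA$ with $u'\in\cA$. Thus $d(w-u')\in\fa\cE$, and \eqref{colon} follows from (A3). Next, let $w-u_1\in\fa\cE$ and $w-u_2\in\fb\cE$ with $u_1,u_2\in\cA$. Theorem \ref{divis} gives $u_1-u_2=u'+u''$ with $u'\in\fa\cA$ and $u''\in\fb\cA$. Then $w-u_1+u'$ lies in $\fa\cE\cap\fb\cE$, and \eqref{inter} follows from (A3).

A sequence of germs is said to converge if it has representatives converging in $C^\infty$ on a common neighborhood. The symbol $o(1)$ denotes any sequence of smooth germs tending to zero. If $a_1,\ldots,a_t$ generate $\fa$, then $\fa\cdot o(1)$ denotes the set of sequences of the form $\sum a_i\,o(1)$.

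\subsection{Implicit functions and transverse jets}
Let $P$ be a prime ideal of $\cO$. For $\delta\in\cO\setminus P$, put $\fa_j=P+\langle\delta^j\rangle$. By (A3), multiplication by $\delta$ is injective on $\cE/P\cE$. Part (i) of the next lemma is a form of Tougeron's implicit function theorem.

\begin{lem}\label{implicit}
Let $S$ be a square matrix over $\cO$ whose determinant divides $\delta$, and let $j\geq2$. Let $H_\nu(x,v)$ be a convergent sequence of smooth map germs along $K\times\{0\}$, such that
\begin{equation*}
H_\nu(x,0)\in\fa_{j+1}\cdot o(1),\qquad\partial_vH_\nu(x,0)-S\in\fa_{j+1}\cdot o(1).
\end{equation*}

\textup{(i)} For large $\nu$, there is $v_\nu\in\delta^jo(1)$ such that $H_\nu(x,v_\nu)\in P\cE$.

\textup{(ii)} Suppose that the $H_\nu$ are of class $\cC_M$ on their common domain. If $v_\nu\in\delta^2o(1)$ and $H_\nu(x,v_\nu)\in P\cE$, then $v_\nu\in\cA+P\cE$ for large $\nu$.
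\end{lem}

\begin{proof}
Choose $S^*$ over $\cO$ with $SS^*=S^*S=\delta\cdot\mathrm{Id}$. We omit the index $\nu$. Write
\begin{equation}\label{split}
H(x,0)=\delta^{j+1}b+p_0,\qquad\partial_vH(x,0)=S+\delta^{j+1}B+p_1,
\end{equation}
with $p_0,p_1\in P\cE$. For $v=\delta^jS^*y$, Taylor's formula gives
\begin{equation}\label{tilde}
H(x,v)=p_0+p_1v+\delta^{j+1}\widetilde H(x,y),
\end{equation}
where
\begin{equation*}
\widetilde H(x,y)=b+y+\delta^jBS^*y+\delta^{j-1}\int_0^1(1-t)\,\partial_v^2H(x,tv)(S^*y,S^*y)\,dt.
\end{equation*}

(i) We can take $b$ and $B$ to be $o(1)$. Then $\widetilde H$ converges to a map of the form $y+O(\vert y\vert^2)$. The ordinary implicit function theorem gives a zero $y_\nu=o(1)$ of $\widetilde H$, and we put $v_\nu=\delta^jS^*y_\nu$.

(ii) We use \eqref{split} and \eqref{tilde} with $j=1$. By theorem \ref{divis} for the ideal $\fa_2$, we can now take $b$ and $B$ in $\cA$, though perhaps not small. Then $\widetilde H$ is of class $\cC_M$. Write $v_\nu=\delta S^*y_\nu$ with $y_\nu=o(1)$. By \eqref{tilde}, $\delta^2\widetilde H(x,y_\nu)\in P\cE$, hence $\widetilde H(x,y_\nu)\in P\cE$.

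Since $\partial_vH(x,v_\nu)-S\in\fa_2\cdot o(1)$, differentiating \eqref{tilde} in $y$ gives
\begin{equation*}
\delta^2\,\partial_y\widetilde H(x,y_\nu)\equiv\partial_vH(x,v_\nu)\,\delta S^*\equiv\delta^2\big(\mathrm{Id}+o(1)\big)\pmod{P\cE}.
\end{equation*}
We may cancel $\delta^2$. So, for large $\nu$, the matrix $\partial_y\widetilde H(x,y_\nu)$ is invertible at every point of $V(P)$, and $\widetilde H(x,y_\nu)$ vanishes there. Near such a point, the inverse function theorem provides a map $F$ of class $\cC_M$ with $y_\nu=F\big(x,\widetilde H(x,y_\nu)\big)$. Therefore $y_\nu\equiv F(x,0)$ modulo $P\cE$ near that point. A partition of unity ends the proof.
\end{proof}

Let $h$, $\varphi$ and $\Delta$ be as in (A2). Write $x=(x',x'')$ with $x'\in\R^h$, and put $x+Z=(x'+Z,x'')$ for $Z\in\R^h$. For a smooth function $w(x,Z)$, let $[w]_k$ be its Taylor polynomial in $Z$ at $Z=0$, of degree less than $k$. Congruences between such polynomials refer to their coefficients. We allow $P=0$, in which case $h=0$ and there is no variable $Z$. By (A2), for $\alpha\in\mathbb N^h$,
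\begin{equation}\label{leading}
[\varphi^\alpha(x+Z)]_k\equiv\Delta^{\vert\alpha\vert}Z^\alpha+\text{terms of higher degree}\pmod P\qquad(\vert\alpha\vert<k).
\end{equation}

\begin{lem}\label{jets}
\textup{(i)} Suppose that $\Delta$ divides $\delta$. Let $c_\nu(x,Z)$ be polynomials in $Z$ with coefficients in $\delta^{2k^2+2}o(1)$. Then there is $w_\nu\in\delta^2o(1)$ such that $[w_\nu(x+Z)]_k\equiv[c_\nu]_k$ modulo $P\cE$.

\textup{(ii)} If $w\in\cE$ and the coefficients of $[w(x+Z)]_k$ belong to $\cA+P\cE$, then $w\in\cA+P^{(k)}\cE$.
\end{lem}

\begin{proof}
(i) Suppose that $c_\nu$ has no terms of degree less than $i$, and has coefficients in $\delta^to(1)$. Write its terms of degree $i$ as $\Delta^i\beta_\alpha Z^\alpha$, with $\beta_\alpha\in\delta^{t-i}o(1)$, and put $w=\sum_{\vert\alpha\vert=i}\beta_\alpha\varphi^\alpha$. By \eqref{leading}, $[c_\nu-w(x+Z)]_k$ is congruent modulo $P\cE$ to a polynomial with no terms of degree at most $i$, and with coefficients in $\delta^{t-2k}o(1)$. Carry this out for $i=0,\ldots,k-1$, and add the functions $w$.

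(ii) By Leibniz's rule, the hypothesis is preserved when $w$ is multiplied by an element of $\cO$. Choose $d\notin P$ with $dP\subset\langle\varphi\rangle$, and put $d_0=1$, $d_{i+1}=(\Delta d)^id_i$. We show that $d_iw\in\cA+P^i\cE$ for $i\leq k$. Assume this for some $i<k$. Then
\begin{equation*}
d^id_iw=u+\sum_{\vert\alpha\vert=i}\varphi^\alpha w_\alpha,\qquad u\in\cA,\ w_\alpha\in\cE.
\end{equation*}
Compare the coefficients of $Z^\alpha$ in the Taylor polynomials of both sides. By \eqref{leading}, we obtain $\Delta^iw_\alpha\in\cA+P\cE$. Hence $d_{i+1}w\in\cA+P^{i+1}\cE$. Finally $(P^k:d_k)\subset P^{(k)}$, and \eqref{colon} gives the result.
\end{proof}

\subsection{Correction along a prime ideal}
The following lemma is the core of the argument.

\begin{lem}\label{step}
Let $P$ be a prime ideal, $k\geq1$, and $\delta_1\in\fm_a^2\setminus P$. There are a multiple $\delta\notin P$ of $\delta_1$ and an integer $N$ with the following property. Let $\Psi_\nu$ be smooth and $g_\nu$ be of class $\cC_M$, with $g_\nu\circ\Psi_\nu=f$, on a fixed neighborhood of $K$. Assume that
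\begin{equation}\label{close}
\Psi_\nu-\id\ \text{ and }\ g_\nu-f\ \text{ belong to }\ \big(P^N+\langle\delta^N\rangle\big)\cdot o(1).
\end{equation}
Then, for large $\nu$, there are symmetries $\gamma_\nu$ of $f$ such that
\begin{equation*}
\gamma_\nu-\id\in\delta\,o(1)\qquad\text{and}\qquad\Psi_\nu\circ\gamma_\nu\in\cA+P^{(k)}\cE.
\end{equation*}
\end{lem}

\begin{proof}
\emph{Step 1: linear algebra at the generic point.} Let the columns $\xi_1,\ldots,\xi_q$ of a matrix $\xi$ generate the kernel of $Df:\cO^n\to\cO^p$. Let $\Gamma(y,c)$ be the image of $y$ under the time-one flow of $\sum c_i\xi_i$, for $c\in\R^q$. The map $\Gamma$ is analytic near $K\times\{0\}$, and
\begin{equation*}
f\big(\Gamma(y,c)\big)=f(y),\qquad\Gamma(y,0)=y,\qquad\partial_c\Gamma(y,0)=\xi(y).
\end{equation*}
By the Artin-Rees lemma, there is $\kappa\geq0$ such that, for all $k$ and all $w\in\cO_P^n$,
\begin{equation}\label{AR}
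Df\cdot w\in P^{k+\kappa}\cO_P^p\ \Longrightarrow\ w\in\xi\,\cO_P^q+P^k\cO_P^n.
\end{equation}
Increasing $k$ strengthens the conclusion, so we assume $k\geq\kappa$. Put $\ell=k+\kappa$, and note that $\ell\leq2k$.

Let $Q$ be the fraction field of $\cO/P$ and put $\Lambda=Q[Z]/(Z)^\ell$. Let $\tau(w)$ be the class of $[w(x+Z)]_\ell$ in $\Lambda$. This defines a local homomorphism $\tau:\cO_P\to\Lambda$. It induces the identity on residue fields, and it sends $\varphi_1,\ldots,\varphi_h$ to generators of $(Z)$, by \eqref{leading}. It is thus surjective and, by comparison of lengths, it induces an isomorphism $\cO_P/P^\ell\cO_P\simeq\Lambda$.

Let $L:\Lambda^n\to\Lambda^p$ be multiplication by $\tau(Df)$. This map is $Q$-linear. By \eqref{AR}, its kernel has a $Q$-basis of the form $\tau(\xi)c_i+\eta_i$, where $c_i\in\Lambda^q$, $\eta_i\in(Z)^k\Lambda^n$ and $L\eta_i=0$. After clearing denominators, we lift $c_i$ and $\eta_i$ to polynomials in $Z$ with coefficients in $\cO$, in such a way that $\eta_i$ has no terms of degree less than $k$. Then
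\begin{equation}\label{junk}
[Df(x+Z)\,\eta_i]_\ell\equiv0\pmod P.
\end{equation}
Complete the basis of $\ker L$ to a basis of $\Lambda^n$ by vectors $e_i(Z)$ of the standard monomial basis. The columns $[\xi(x+Z)c_i+\eta_i]_\ell$ and $-e_i$ form a square matrix $S_1$ over $\cO$, with $\det S_1\notin P$. Since $L$ is injective on the span of the $e_i$, we can also select rows of the matrix with columns $[Df(x+Z)e_i]_\ell$ so as to obtain a square matrix $S_2$ with $\det S_2\notin P$. (An empty determinant is $1$.) Put
\begin{equation*}
\delta=\delta_1\Delta\det S_1\det S_2,\qquad j=2k^2+2,\qquad N=\ell+j+1.
\end{equation*}
By \eqref{close}, all derivatives of order at most $\ell$ of $\Psi_\nu-\id$ and $g_\nu-f$ belong to $\fa_{j+1}\cdot o(1)$.

\emph{Step 2: removing the component along the kernel.} For small real parameters $\sigma=(\sigma_i)$, put $c=\sum\sigma_ic_i$ and $\eta=\sum\sigma_i\eta_i$, and define
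\begin{equation*}
\Xi_\nu(x,\sigma)=\Big[\Psi_\nu\big(\Gamma(x+Z+\eta,\,c)\big)-(x+Z)\Big]_\ell.
\end{equation*}
We have $\Xi_\nu(x,0)\in\fa_{j+1}\cdot o(1)$ and
\begin{equation*}
\partial_{\sigma_i}\Xi_\nu(x,0)=\big[D\Psi_\nu(x+Z)\big(\xi(x+Z)c_i+\eta_i\big)\big]_\ell.
\end{equation*}
So lemma \ref{implicit}(i) applies to the map $(\sigma,\rho)\mapsto\Xi_\nu(x,\sigma)-\sum\rho_ie_i$, with the matrix $S_1$. It gives $\sigma_\nu$ and $\rho_\nu$ in $\delta^jo(1)$ such that
\begin{equation}\label{gauge}
\Xi_\nu(x,\sigma_\nu)\equiv\sum_i\rho_{\nu,i}\,e_i\pmod{P\cE}.
\end{equation}

\emph{Step 3: the remaining component is ultradifferentiable.} Since $g_\nu\circ\Psi_\nu=f$ and $\Gamma$ preserves $f$, we have
\begin{align*}
\big[g_\nu\big(x+Z+\Xi_\nu(x,\sigma)\big)-f(x+Z)\big]_\ell&=\big[f(x+Z+\eta)-f(x+Z)\big]_\ell\\
&=[Df(x+Z)\,\eta]_\ell.
\end{align*}
The last equality holds because $\eta=O(\vert Z\vert^k)$ and $2k\geq\ell$. Substitute $\sigma=\sigma_\nu(x)$ and use \eqref{junk} and \eqref{gauge}. We find that the polynomial
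\begin{equation}\label{eqrho}
\Big[g_\nu\Big(x+Z+\sum_i\rho_ie_i(Z)\Big)-f(x+Z)\Big]_\ell
\end{equation}
has its coefficients in $P\cE$ when $\rho=\rho_\nu(x)$. Let $H_\nu(x,\rho)$ consist of the coefficients of \eqref{eqrho} that correspond to the rows of $S_2$. This map is of class $\cC_M$, as it no longer involves $\Psi_\nu$. It satisfies the hypotheses of lemma \ref{implicit} with the matrix $S_2$. By part (ii) of that lemma,
\begin{equation}\label{rhoreg}
\rho_\nu\in\cA+P\cE\quad\text{for large }\nu.
\end{equation}

\emph{Step 4: the symmetry.} By lemma \ref{jets}(i), there is an $\R^q$-valued sequence $w_\nu\in\delta^2o(1)$ such that
\begin{equation*}
[w_\nu(x+Z)]_k\equiv\Big[\sum_i\sigma_{\nu,i}(x)\,c_i\Big]_k\pmod{P\cE}.
\end{equation*}
Put $\gamma_\nu(x)=\Gamma\big(x,w_\nu(x)\big)$. Then $f\circ\gamma_\nu=f$ and $\gamma_\nu-\id\in\delta\,o(1)$. As $\delta\in\fm_a^2$, the map $\gamma_\nu$ is a symmetry for large $\nu$. The term $\eta$ does not affect Taylor polynomials of degree less than $k$. Hence
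\begin{equation*}
\big[(\Psi_\nu\circ\gamma_\nu)(x+Z)-(x+Z)\big]_k\equiv[\Xi_\nu(x,\sigma_\nu)]_k\pmod{P\cE}.
\end{equation*}
By \eqref{gauge} and \eqref{rhoreg}, the coefficients of this polynomial belong to $\cA+P\cE$. Lemma \ref{jets}(ii) gives $\Psi_\nu\circ\gamma_\nu\in\cA+P^{(k)}\cE$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
For an ideal $I$ of $\cO$, consider the following assertion.
\begin{quote}
$(*_I)$ For every $\Psi$ as in the theorem, the symmetries $\gamma$ such that $\Psi\circ\gamma\in\cA+I\cE$ accumulate at the identity.
\end{quote}
The loss of regularity is allowed to depend on $I$. The theorem is the case $I=0$. We argue by induction on the dimension $d$ of $\cO/I$ and then on the number of $d$-dimensional primes containing $I$.

If $I=\cO$ or $d=0$, then $I$ contains a finite product of maximal ideals. Polynomial interpolation gives $\cE=\cO+I\cE$, so that $\gamma=\id$ works.

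Let $d\geq1$, and let $P\supset I$ be a prime with $\dim\cO/P=d$. By primary decomposition, $I\supset I_1\cap P^{(k)}$ for some $k$ and some ideal $I_1\supset I$ not contained in $P$. Since $P$ is not maximal, we can choose $\delta_1\in I_1\fm_a^2\setminus P$. Let $\delta$ and $N$ be given by lemma \ref{step}, and put
\begin{equation*}
I'=I_1\cap\big(P^N+\langle\delta^N\rangle\big).
\end{equation*}
A prime containing $I'$ either contains $I_1$, or contains $P$ strictly. Thus $I'$ precedes $I$ in the induction. After composing $\Psi$ with a symmetry as close to the identity as we wish, we may assume that
\begin{equation*}
\Psi=u+\sum_i\iota_iw_i,\qquad u\in\cA,\ w_i\in\cE,
\end{equation*}
where the $\iota_i$ generate $I'$.

Choose polynomial maps $w_{i,\nu}$ converging to $w_i$, and put $\psi_\nu=u+\sum\iota_iw_{i,\nu}$. These maps are of class $\cC_M$, and $\Psi-\psi_\nu\in I'\cdot o(1)$. For large $\nu$, they are diffeomorphisms on a fixed neighborhood of $K$, and their images contain a fixed neighborhood of $\Psi(K)$. Put
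\begin{equation*}
\Psi_\nu=\psi_\nu^{-1}\circ\Psi,\qquad g_\nu=g\circ\psi_\nu.
\end{equation*}
Then $g_\nu$ is of class $\cC_M$ and $g_\nu\circ\Psi_\nu=f$. By Hadamard's lemma, both
\begin{equation*}
\Psi_\nu-\id=\psi_\nu^{-1}\circ\Psi-\psi_\nu^{-1}\circ\psi_\nu\quad\text{and}\quad g_\nu-f=g\circ\psi_\nu-g\circ\Psi
\end{equation*}
belong to $I'\cdot o(1)$.

Lemma \ref{step} now provides symmetries $\gamma_\nu\to\id$ such that $\Theta_\nu=\Psi_\nu\circ\gamma_\nu$ belongs to $\cA+P^{(k)}\cE$. Both $\Psi_\nu$ and $\gamma_\nu$ are congruent to the identity modulo $I_1\cE$, hence so is $\Theta_\nu$. By \eqref{inter}, $\Theta_\nu\in\cA+I\cE$. Write $\Theta_\nu\equiv u_\nu$ modulo $I\cE$, with $u_\nu\in\cA$. Near any point of $V(I)$, the map $\psi_\nu\circ u_\nu$ is defined, is of class $\cC_M$, and is congruent to $\psi_\nu\circ\Theta_\nu=\Psi\circ\gamma_\nu$. Therefore $\Psi\circ\gamma_\nu\in\cA+I\cE$, which proves $(*_I)$.

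The data $P$, $I_1$, $k$, $\delta$, $N$, $I'$ were chosen in terms of $f$, $K$, $a$ and $I$ only. So the finitely many applications of theorem \ref{divis} concern ideals that do not depend on $M$, $g$ or $\Psi$, as announced. \qed

\subsection{Germs and compact manifolds}
Let $\cR_M$ be the group of elements of $\cR$ that are of class $\cC_M$.

\begin{cor}\label{germs}
Let $f:(\R^n,0)\to\R^p$ be a real-analytic germ. There are $s\geq1$ and $\theta\in(0,1)$ such that, for every weight $M$ and every $g\in(\cC_M)^p$, the following statements hold with $M'=M[s,\theta]$.

\textup{(i)} If $g\in f\circ\cR$, then $g\in f\circ\cR_{M'}$.

\textup{(ii)} If $g=B\cdot(f\circ\Phi)$, with $\Phi\in\cR$ and $B$ a smooth invertible matrix, then the same relation holds with some $\Phi$ and $B$ of class $\cC_{M'}$.
\end{cor}

\begin{proof}
For (i), let $g=f\circ\Phi$. Apply theorem \ref{main} with $K=\{0\}$ and $\Psi=\Phi^{-1}$, and take $(\Psi\circ\gamma)^{-1}$. This diffeomorphism has the same $1$-jet as $\Phi$.

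For (ii), we may assume that $B(0)=\mathrm{Id}$. Let $X$ be a variable $p\times p$ matrix. The germ $(\mathrm{Id}+X)g(x)$ is the composite of the analytic germ $(\mathrm{Id}+X)f(x)$ with the diffeomorphism
\begin{equation*}
(x,X)\mapsto\big(\Phi(x),\,(\mathrm{Id}+X)B(x)-\mathrm{Id}\big).
\end{equation*}
By the proof of (i), this diffeomorphism can be replaced by one of class $\cC_{M'}$ with the same $1$-jet. It remains to set $X=0$.
\end{proof}

Taking $M_j=j!^\alpha$ in (i) gives \eqref{new}.

\begin{cor}\label{global}
Let $X$ be a compact real-analytic manifold and $f:X\to\R^p$ an analytic map. There are $s\geq1$ and $\theta\in(0,1)$ with the following property. Let $M$ be a weight, and let $g$ be a map of class $\cC_M$ on a real-analytic manifold $X'$. Then every $C^\infty$ diffeomorphism $\Psi:X\to X'$ with $g\circ\Psi=f$ is a $C^\infty$ limit of diffeomorphisms of class $\cC_{M[s,\theta]}$ satisfying the same equation.
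\end{cor}

\begin{proof}
We may assume that $X$ is connected. By Grauert's theorem \cite{Grauert}, $X$ embeds analytically in some $\R^n$, and $\Psi$ can be approximated by analytic diffeomorphisms. Composing $g$ with one of them, we may assume that $X'=X$ and that $\Psi$ is close to the identity. Let $\pi$ be the nearest point retraction onto $X$, which is analytic near $X$. Let $\Pi_y$ be the orthogonal projection onto the normal space at $y\in X$. The map
\begin{equation*}
\widetilde\Psi(x)=\Psi(\pi(x))+\Pi_{\Psi(\pi(x))}\big(x-\pi(x)\big)
\end{equation*}
is a diffeomorphism near $X$, with $\pi\circ\widetilde\Psi=\Psi\circ\pi$. Thus $(g\circ\pi)\circ\widetilde\Psi=f\circ\pi$. Apply theorem \ref{main} to $f\circ\pi$ with $K=X$. The restrictions to $X$ of the maps $\pi\circ\widetilde\Psi\circ\gamma$ have the required class, satisfy the equation, and approximate $\Psi$. Those that are close enough to $\Psi$ are diffeomorphisms.
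\end{proof}

\section{Classes without Loss of Regularity}

\subsection{A characterization}
In this section, all germs are taken at the origin.

\begin{thm}\label{noloss}
For a weight $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Condition $(G_\theta)$ holds for every $\theta\in(0,1)$.
\item[(b)] For all $n,p$ and every submodule $\cN$ of $\cO^p$, one has $(\cC_M)^p\cap\cN\cE=\cN\cC_M$.
\item[(c)] For all $n,p$ and every analytic germ $f:(\R^n,0)\to\R^p$, one has $(f\circ\cR)\cap(\cC_M)^p=f\circ\cR_M$.
\end{enumerate}
It suffices to test \textup{(b)} on the ideals $\langle x^2+y^{2q}\rangle$, and \textup{(c)} on the functions $t(x^2+y^{2q})$, for integers $q\geq2$.
\end{thm}

\begin{proof}
Theorem \ref{divis} and corollary \ref{germs} show that (a) implies (b) and (c). Conversely, suppose that $(G_\theta)$ fails. Choose $q$ with $1-1/q>\theta$ and put $\varphi=x^2+y^{2q}$. We shall find a smooth germ $v$ such that
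\begin{equation}\label{counter}
\varphi v\in\cC_M,\qquad v\notin\cC_M.
\end{equation}

This contradicts (b). It also contradicts (c), as follows. Subtracting a constant, assume $v(0)=0$. The germ $g=(t+v)\varphi$ is of class $\cC_M$ and is smoothly equivalent to $f=t\varphi$. Suppose that $g=f\circ\Phi$ with $\Phi\in\cR_M$. The surface $\{\Phi_3=0\}$ lies in the zero set of $g$, which is the union of the graph $\{t=-v\}$ and the $t$-axis. So this surface is the graph, and the implicit function theorem gives $v\in\cC_M$, which is false.

We now construct $v$. Put $k'=\lceil k\exp(m_k^\theta)\rceil$. There is an infinite set $\mathcal K$ of integers $k$ along which $m_{k'}/m_k\to\infty$. Below, $k\in\mathcal K$ is large. Put
\begin{equation*}
m=m_k,\qquad\lambda=\min(m_{k'}/m_k,\ \log m),\qquad\varepsilon=1/(\lambda m).
\end{equation*}
Then $\lambda\to\infty$, $k'/k\to\infty$, $1/m_{k'}\leq\varepsilon\leq1/m$, and $1/\varepsilon$ grows at most like a power of $k$.

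We use lemma \ref{L2} at the origin, with $\delta=2x$. On $Y\cap T(r,\varepsilon)$ we have $x=\pm iy^q$, hence $\vert\re y^q\vert<\varepsilon$ and $\vert\im y\vert<\varepsilon$. This forces $\vert y\vert\leq C_q\varepsilon^{1/q}$ for some $C_q\geq1$. Put $y_k=2C_q\varepsilon^{1/q}$ and
\begin{equation*}
F_k(y)=\exp\big(-k-ke^{-m(y-y_k)}\big).
\end{equation*}
For $\vert\im y\vert<1/m$, the real part of $e^{-m(y-y_k)}$ is at least half its modulus, so $\vert F_k\vert\leq e^{-k}$. Moreover $my_k/2\geq m^{1-1/q}(\log m)^{-1/q}\geq m^\theta+3$. Hence
\begin{equation*}
\vert F_k\vert\leq\exp\big(-\tfrac k2e^{my_k/2}\big)\leq e^{-2k'}\quad\text{on }Y\cap T(r,\varepsilon).
\end{equation*}
Lemma \ref{L2} then gives holomorphic functions $R_k$ and $Q_k$ such that
\begin{equation*}
\varphi Q_k=\delta^4F_k-\delta^3R_k,
\end{equation*}
with $\vert R_k\vert\leq Ce^{-k'}$ on $T(r/2,\varepsilon/2)$ and $\vert Q_k\vert\leq C\varepsilon^{-3}e^{-k}$ on $T(r/8,\varepsilon/8)$.

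For a bounded real sequence $\beta=(\beta_k)_{k\in\mathcal K}$, put $Q_\beta=\sum\beta_kQ_k$. By Cauchy's inequalities, $\beta\mapsto Q_\beta$ is a continuous linear map from $\ell^\infty$ to the smooth functions on a fixed ball. Lemma \ref{approx}(ii), applied to the $F_k$ with index $k$ and to the $R_k$ with index $k'$, shows that $\varphi Q_\beta$ is of class $\cC_M$ near $0$.

Suppose that every $Q_\beta$ is of class $\cC_M$ near $0$. By Baire's theorem, there are a constant $C_2$ and a neighborhood of $0$ on which
\begin{equation}\label{baire}
\vert D^JQ_k\vert\leq C_2^{j+1}j!M_j\quad\text{for all }J\text{ and }k.
\end{equation}
Let $l$ be the even integer in $\{k,k+1\}$, and consider the coefficient of $x^l$ in
\begin{equation*}
Q_k(x,y_k)=\frac{16x^4e^{-2k}}{x^2+y_k^{2q}}-\frac{8x^3R_k(x,y_k)}{x^2+y_k^{2q}}.
\end{equation*}
The first term contributes a number of modulus $16e^{-2k}y_k^{-q(l-2)}\geq C^{-k}\varepsilon^{-l}$. By Cauchy's inequality on the circle $\vert x\vert=\varepsilon/4$, the second contributes at most $Ce^{-k'}(4/\varepsilon)^l$. This is negligible in comparison, because $k'/k\to\infty$. So the coefficient has modulus at least $C^{-k}(\lambda m)^l$. On the other hand, $y_k\to0$, so \eqref{baire} bounds it by $C_2^{l+1}(Am)^l$. This is impossible, since $\lambda\to\infty$.

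Thus some $Q_\beta$ is not of class $\cC_M$ near $0$. Its real part or its imaginary part satisfies \eqref{counter}.
\end{proof}

\subsection{Examples}
In the examples below, $M_j=\mu_1\cdots\mu_j$, where $(\mu_j)$ is increasing, $\mu_j\geq1$ and $\mu_{2j}\leq C\mu_j$. Then $m_k$ is comparable to $\mu_k$, and $M$ is a weight if and only if $\sum1/(j\mu_j)$ converges.

\begin{exam}
The Gevrey weights $\mu_j=j^\alpha$ satisfy none of the conditions $(G_\theta)$. So the loss in \eqref{new} cannot be avoided in general, in agreement with \cite{T1}.
\end{exam}

\begin{exam}
Let $\mu_j=\big(\log(j+e)\big)^\beta$ with $\beta>1$. Condition $(G_\theta)$ holds exactly when $\beta\theta\leq1$. By corollary \ref{germs}, for each analytic germ $f$ there is $\beta_f>1$ such that no loss occurs for $1<\beta\leq\beta_f$. By theorem \ref{noloss}, no single $\beta>1$ serves for all $f$.
\end{exam}

\begin{exam}
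Let $\mu_j=\log(j+16)\big(\log\log(j+16)\big)^2$. This defines the class mentioned in the introduction. It is non-quasianalytic, and $m_k^\theta=o(\log k)$ for every $\theta<1$. Hence all the conditions of theorem \ref{noloss} hold. In particular, if $f$ is an analytic function germ with an isolated real critical point, then $f+u\in f\circ\cR_M$ for every flat $u\in\cC_M$, whatever the position of the complex critical set. For $f=(x_1^2+x_2^4)^2$, the exponent $2$ required in \eqref{old} is replaced here by $1$.
\end{exam}

\subsection{A question on the exponent}
The exponent in theorem \ref{main} is a product of losses incurred along a chain of ideals, and this chain is not canonical. The linearization of the equation $f\circ\Phi=g$ involves only one module, the one generated by the columns of $Df$.

\begin{prob}
Let $f$ be a real-analytic map germ. Is the infimum of the exponents $s$ for which \eqref{new} holds equal to the infimum of those for which theorem \ref{divis} holds, in the Gevrey scale, for the module $Df\cdot\cO^n$?
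\end{prob}

\end{document}
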